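\documentclass[a4paper,12pt]{article}
\usepackage[top=3cm,bottom=3cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\udim}{\overline{\dim}_M}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Energy solutions to SDEs with supercritical distributional drift: The optimal size of the singularity set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study energy solutions to
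\begin{equation}\label{SDE}
\dd X_t=b(t,X_t)\dd t+\sqrt2\,\dd B_t
\end{equation}
on $\R^d$, $d\geqslant2$, where $b$ is the divergence of an antisymmetric matrix field $A\in L^q_TL^p$, $p,q>2$, that lies in a known uniqueness class away from a compact space-time set $K$. We determine the exact thresholds for the Hausdorff, packing and upper Minkowski dimension of $K$ below which the equation is weakly well-posed. This improves a theorem of Gr\"afner: the admissible sets and the range of $(p,q)$ are larger, and uniqueness holds among all energy solutions, with no H\"older condition. At each threshold we construct a drift that is smooth outside of $K$ and has two energy solutions with the same initial law. For $d\geqslant3$ we also give time-independent counterexamples, which miss a uniqueness condition of Gr\"afner and Perkowski by a logarithmic factor.
\end{abstract}

\section{Introduction}

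Throughout, $T<\infty$ and $b^i=\mathbf b(A)^i:=\sum_j\partial_jA_{ji}$ for an antisymmetric matrix field
\begin{equation}\label{int}
A\in L^q_TL^p,\qquad p\in(2,\infty),\quad q\in(2,\infty].
\end{equation}
Gr\"afner and Perkowski \cite{GP} constructed energy solutions to \eqref{SDE} when
\[
\alpha:=\tfrac12-\tfrac1p-\tfrac1q>0,
\]
and proved uniqueness if in addition $A$ lies in $\mathcal A=L^\infty_TL^\infty+L^2_TH^1$, with both summands antisymmetric. They also allowed a time-independent $A$ to blow up on a small set, under a condition of capacity type \cite[Theorem 4]{GP}. Related results are due to Hao and Zhang \cite{HZ}. Adapting a stopping argument of Takanobu \cite{Tak}, Gr\"afner \cite[Theorem 2]{G} treated fields that belong to $\mathcal A$ only away from a compact set $K\subset[0,T]\times\R^d$ with Lebesgue-null time sections. He proved uniqueness among solutions that avoid $K$, and deduced well-posedness among solutions with paths in $C^{\alpha-}$ if
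\begin{equation}\label{old}
\Leb(B_\varepsilon(K))\lesssim\varepsilon^{1/\alpha+\delta}\ \text{ for some }\delta>0,\quad\text{that is,}\quad \udim K<d+1-1/\alpha .
\end{equation}
We are not aware of a later improvement of this theorem, or of a result on its optimality.

Our aim is to find out how large $K$ may be. Theorem \ref{main} gives the optimal dimension bounds for all $d,p,q$ and removes the restriction on the paths. The bound \eqref{old} turns out to be optimal only if $q=\infty$ and $p\geqslant2d/(d-2)$. Theorem \ref{auto} shows that for $d\geqslant3$ the bound for singularities at fixed positions cannot be improved by requiring $A$ to be time-independent.

The positive part combines the stopping argument of \cite{G} with a space-time capacity. Avoidance of small sets by incompressible flows goes back to Aizenman \cite{Aiz1}, see also \cite{MiS}, and similar cut-off estimates are used for energy balances in fluid equations \cite{LS,DDI}. The counterexamples mix down to infinitely small scales and then unmix, in the tradition of \cite{Aiz2,Dep}. We borrow the device of two approximations that differ only at the finest scale from \cite{CCSp,CCSo}, and the rigid, asynchronous transport of cubes from \cite{Kum,BCK}. Non-uniqueness in the presence of diffusion is known from Zhikov's elliptic example \cite{Zh} and from the parabolic examples of Moerschell and Sorella \cite{MS}. The geometry in Section \ref{secauto} resembles that of \cite{Zh} and of the fractal examples in \cite{BDS}. What lets us reach the thresholds is that the flow is cut into cells whose size is the diffusion length. This makes $A$ much smaller, while most particles still see the same drift.

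\paragraph{Plan of this work}
Section \ref{secmain} contains the setting and the results. The positive part of Theorem \ref{main} is proved in Section \ref{secpos} and the negative part in Section \ref{secneg}. Section \ref{secauto} is devoted to Theorem \ref{auto}.

\paragraph{Notation}
The symbols $\lesssim$ and $\simeq$ denote one- and two-sided bounds up to constants. We write $B(z,\rho)$ for a closed ball, $B_\varepsilon(K)$ for the open $\varepsilon$-neighbourhood of $K$, and $C^{\alpha-}=\bigcap_{\alpha'<\alpha}C^{\alpha'}$. The Hausdorff, packing and upper Minkowski dimensions $\dim_H\leqslant\dim_P\leqslant\udim$ refer to the Euclidean metric. A non-empty compact $L\subset\R^d$ is \emph{$c$-regular} if it carries a measure giving mass $\simeq\rho^c$ to $B(z,\rho)$ for all $z\in L$, $\rho\leqslant1$. Test functions are elements of $C_c^\infty([0,T]\times\R^d)$.

\section{Preliminaries and main results}\label{secmain}

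Let $K\subset[0,T]\times\R^d$ be compact. Away from $K$ we impose the following condition, which is implied by the standing assumption of \cite{G}:
\begin{equation}\label{loc}
\phi A\in\mathcal A\quad\text{for every test function $\phi$ with }\supp\phi\cap K=\emptyset .
\end{equation}
Put $\mathcal Lf=\Delta f+b\cdot\nabla f=\Delta f+\nabla\cdot(A\nabla f)$. For a process $X$ and a test function $f$, put $I(f)_t=\int_0^tf(t',X_{t'})\dd t'$. We use the solution concept of \cite{GP,G}, with the quadratic variation normalized to match the noise $\sqrt2B$.

\begin{definition}\label{def}
A continuous process $(X_t)_{t\in[0,T]}$ is an \emph{energy solution} to \eqref{SDE} if:
\begin{enumerate}[i.]
\item For every $\varepsilon>0$ there is $M$ such that for all $t$, Borel sets $F$, test functions $f$ and $\delta>0$,
\begin{gather*}
\Pb(X_t\in F)\leqslant\varepsilon+M\Leb(F),\\
\Pb\Big(\sup_{t\leqslant T}|I(f)_t|>\delta\Big)\leqslant\varepsilon+\frac M\delta\min\big\{\|f\|_{L^1_TL^1},\|f\|_{L^2_TH^{-1}}\big\}.
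\end{gather*}
Thus $I$ extends to $L^2_TH^{-1}$, continuously for uniform convergence in probability (ucp).
\item For every test function $f$, the process
\begin{equation}\label{mart}
M^f_t=f(t,X_t)-f(0,X_0)-I(\partial_tf+\mathcal Lf)_t
\end{equation}
is a local martingale in the filtration $(\mathcal F_t)$ of $X$, with $\langle M^f\rangle=2I(|\nabla f|^2)$.
\end{enumerate}
\end{definition}

For fixed $d,p,q$ we call $K$ \emph{removable} if, for every $A$ satisfying \eqref{int} and \eqref{loc} and every initial law $\mu\ll\Leb$, an energy solution exists and is unique in law.

Define $r\in(2,\infty)$ and $s\in[2,\infty)$ by
\[
\frac1r=\frac12-\frac1p,\qquad\frac1s=\frac12-\frac1q .
\]
Let $\|g\|_*=\|\partial_tg\|_{L^1(\R^{1+d})}+\|\nabla g\|_{L^2_TL^2}+\|\nabla g\|_{L^s_TL^r}$, and for $F\subset[0,T]\times\R^d$ let
\[
\Cp(F)=\inf\Big\{\sum_{j=1}^\infty\|g_j\|_*:\ 0\leqslant g_j\in C_c^\infty(\R^{1+d}),\ \sum_jg_j>1\text{ on }F\Big\}.
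\]
This set function is countably subadditive, and for compact $F$ a single function $g$ suffices.

For $a\in[0,1]$ set
\[
\kappa(a)=\Big(\frac ar+\frac{1-a}s\Big)^{-1},\qquad m(a)=a\kappa(a).
\]
The function $m$ increases from $0$ to $r$. Let $\bar a$ be the largest $a\in[0,1]$ with $m(a)\leqslant d$. The critical dimensions are
\begin{equation}\label{D}
D_P=\min_{a\in[0,1]}\big\{a+(d-m(a))_+\big\},\qquad
D_H=\begin{cases}d-r+\min\{1,r/s\},&r\leqslant d,\\[2pt]
\frac1s\big(\frac1d-\frac1r+\frac1{r\wedge s}\big)^{-1},&r>d.\end{cases}
\end{equation}
Since $m(a)\geqslant2a$, the minimum is attained at some $a^*\in(0,\bar a]$.

\begin{theorem}\label{main}
Let $d\geqslant2$, $p\in(2,\infty)$ and $q\in(2,\infty]$.
\begin{enumerate}[i.]
\item If $\Cp(K)=0$, then $K$ is removable. The unique energy solution is a Markov process, and almost surely $(t,X_t)\notin K$ for all $t\in[0,T]$.
\item If $\dim_HK<D_H$ or $\dim_PK<D_P$, then $\Cp(K)=0$.
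\item There is a non-removable compact set with $\dim_HK=D_H$, and there is one with $\dim_PK=\udim K=D_P$.
\item If $L\subset\R^d$ is $c$-regular, then $[0,T]\times L$ is removable if and only if $d-c\geqslant\frac{2p}{p-2}$.
\end{enumerate}
In the counterexamples for iii and iv, $A$ is compactly supported and smooth outside of $K$, the initial density is bounded, and there are two different energy solutions with paths in $C^{\frac2{rs}-}$.
\end{theorem}

\begin{theorem}\label{auto}
Let $d\geqslant3$, $c\in[0,d-2)$ and $\beta=(d-c-2)/2$. There are a $c$-regular set $L\subset\R^d$, equal to $\{0\}$ if $c=0$, and a time-independent, compactly supported, antisymmetric $A\in C^\infty(\R^d\setminus L)$ with
\[
|A(x)|\lesssim\dist(x,L)^{-\beta}\log^3\big(e+\dist(x,L)^{-1}\big),
\]
such that \eqref{SDE} has two energy solutions with different laws and the same bounded initial density. Moreover, $A\in L^p$ for every $p>2$ with $d-c<\frac{2p}{p-2}$.
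\end{theorem}

\begin{remark}
We have $\frac2{rs}=\alpha+\frac2{pq}\geqslant\alpha$, so the counterexamples in Theorem \ref{main} lie in the solution class of \cite{G}. Hence the best exponent that can replace $1/\alpha$ in \eqref{old} is
\[
d+1-D_P=1+a^*(\kappa(a^*)-1)\leqslant\kappa(a^*)\leqslant r\vee s\leqslant1/\alpha .
\]
Equality holds throughout exactly when $q=\infty$ and $r\leqslant d$. If $s\leqslant r^2$, then $m'\geqslant1$ and we can take $a^*=\bar a$. This gives $D_P=d+1-r$ for $r\leqslant d$ and $D_P=(1+s/d-s/r)^{-1}$ for $r>d$. If $s>r^2$, then $a^*=\min\{\bar a,\,r(\sqrt s-1)/(s-r)\}$.

For $q\geqslant p$ the two thresholds agree, whereas for $q<p$ we have $D_H=d-(r\wedge d)(1-1/s)<D_P$. For instance, let $d=3$ and $p=6$. Then $D_H=D_P=1$ if $q=6$, and $D_H=3/4$, $D_P=1$ if $q=4$. In both cases \eqref{old} forces $K=\emptyset$.
\end{remark}

\begin{remark}
By \cite[Example 6]{GP}, energy solutions are unique if the bound in Theorem \ref{auto} holds without the logarithm. For a point singularity in $d\geqslant3$, the case discussed in \cite[Remark 3]{G}, our theorems show that uniqueness holds for all $A\in L^p$ satisfying \eqref{loc} if and only if $p\geqslant2d/(d-2)$. We do not claim that every removable set has capacity zero, and we have no time-independent counterexample for $d=2$.
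\end{remark}

\section{Proof of Theorem \ref{main}: Well-posedness}\label{secpos}

Suppose for the moment that $A$ is smooth and compactly supported and that $X_0$ has a bounded density $\eta$. Since $\nabla\cdot b=0$, the density of $X_t$ is bounded by $\|\eta\|_\infty$ for all $t$. The It\^o trick (\cite[Lemma 16]{GP}, \cite[Lemma 10]{G}) states that for $\bar p\in[2,\infty)$,
\[
\E\sup_{t\leqslant T}|I(\Delta f)_t|^{\bar p}\lesssim\|\eta\|_\infty\|\nabla f\|^{\bar p}_{L^2_TL^{\bar p}},
\]
with a constant independent of $A$. Starting at time $t_0$ and writing $h=f-\Delta f$, we obtain for test functions $h$
\begin{equation}\label{ito}
\Big\|\sup_{t\in[t_0,t_1]}|I(h)_t-I(h)_{t_0}|\Big\|_{L^{\bar p}(\Pb)}\lesssim\|\eta\|_\infty^{1/\bar p}\|h\|_{L^2(t_0,t_1;W^{-1,\bar p})}.
\end{equation}
The first lemma follows the existence proof of \cite{GP}. A time change replaces the assumption $\alpha>0$.

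\begin{lemma}\label{compact}
Let $A^n$ be smooth, compactly supported antisymmetric fields that are bounded in $L^q_TL^p$ and converge to $A$ in $L^2_TL^p$. Let $X^n$ solve \eqref{SDE} with drift $\mathbf b(A^n)$ and initial law $\mu\ll\Leb$. Then $(X^n)$ is tight in $C([0,T];\R^d)$, and every limit point is an energy solution for $A$ with paths in $C^{\frac2{rs}-}$.
\end{lemma}

\begin{proof}
Assume first that $\mu$ has a bounded density. Let $\Lambda_n(t)=t+\int_0^t\|A^n(t')\|_{L^p}^2\dd t'$. By \eqref{ito} and H\"older's inequality,
\[
\E|X^n_{t_1}-X^n_{t_0}|^p\lesssim|\Lambda_n(t_1)-\Lambda_n(t_0)|^{p/2},\qquad|\Lambda_n(t_1)-\Lambda_n(t_0)|\lesssim|t_1-t_0|^{2/s}.
\]
Kolmogorov's criterion bounds the H\"older seminorms of $X^n\circ\Lambda_n^{-1}$ of any order less than $1/r$ in $L^p(\Pb)$, uniformly in $n$. This gives tightness and the path regularity.

A limit point $X$ inherits the density bound and \eqref{ito}, so it satisfies Definition \ref{def}.i. Let $M^{f,j}$ be the bounded continuous path functional obtained from \eqref{mart} with $A^j$ in place of $A$. By \eqref{ito}, uniformly in $t$,
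\begin{align*}
\|M_t^{f,j}(X^n)-M_t^{f,n}(X^n)\|_{L^2(\Pb)}&\lesssim\|(A^j-A^n)\nabla f\|_{L^2_TL^2},\\
\|M_t^{f,j}(X)-M^f_t\|_{L^2(\Pb)}&\lesssim\|(A^j-A)\nabla f\|_{L^2_TL^2}.
\end{align*}
Along $X^n$, both $M^{f,n}$ and $(M^{f,n})^2-2I(|\nabla f|^2)$ are martingales. We test their increments against bounded continuous functions of the past and let first $n$ and then $j$ tend to infinity. This yields Definition \ref{def}.ii.

A general $\mu$ is a countable convex combination of laws with bounded densities, and the law of $X^n$ is the corresponding mixture. Tightness follows, and by a diagonal argument every limit point is a mixture of solutions as above. The martingale identities pass to the mixture, since $\E|M^f_t|^2\leqslant2T\|\nabla f\|_\infty^2$ for each component. Definition \ref{def}.i follows by keeping finitely many components of total weight at least $1-\varepsilon$.
\end{proof}

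Next we extend \cite[Theorem 2.i]{G} to our assumptions. The proof is a localized version of the one given there.

\begin{lemma}\label{unique}
Assume \eqref{int} and \eqref{loc}. An energy solution whose graph almost surely avoids $K$ is Markov, and two such solutions with the same initial law have the same law.
\end{lemma}

\begin{proof}
Fix $0\leqslant t_0<t_1\leqslant T$ and $\varphi\in C_c^\infty(\R^d)$. We work on the time interval $[0,t_1]$. Choose $A^n$ as in Lemma \ref{compact}, by truncation and mollification, and solve the backward equations for $A^n$ with terminal value $\varphi$. The solutions $u^n$ are bounded by $\|\varphi\|_\infty$, and by the energy identity they are bounded in $L^\infty L^2\cap L^2H^1$. By the equation, $t\mapsto\langle u^n(t),\psi\rangle$ is equicontinuous for each $\psi\in C_c^\infty(\R^d)$. A weak limit point $u\in L^2H^1$ is therefore weakly continuous in $L^2$ and satisfies
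\[
\partial_tu+\mathcal Lu=0,\qquad u(t_1)=\varphi,\qquad|u|\leqslant\|\varphi\|_\infty .
\]

Let $U_j=\{(t,x):|x|<j,\ \dist((t,x),K)>1/j\}$, and let $\sigma_j$ be the exit time of $(t,X_t)$ from $U_j$. By assumption $\Pb(\sigma_j\leqslant t_1)\to0$. Take test functions $\phi,\tilde\phi$ with values in $[0,1]$ and supports disjoint from $K$, such that $\phi=1$ near $\overline{U_j}$ and $\tilde\phi=1$ near $\supp\phi$. Write $\tilde\phi A=A_1+A_2$ with $A_1\in L^\infty L^\infty$ and $A_2\in L^2H^1$. For bounded $w\in L^2H^1$, antisymmetry gives
\begin{equation}\label{split}
\nabla\cdot(\tilde\phi A\nabla w)=\nabla\cdot\big(A_1\nabla w+\mathbf b(A_2)w\big)\in L^2H^{-1}.
\end{equation}
Hence $v=\phi u$ satisfies $\partial_tv=u\partial_t\phi-\phi\mathcal Lu\in L^2H^{-1}$.

Reflecting $v$ at the times $0$ and $t_1$ and mollifying, we find test functions $v_n$, supported in $\{\tilde\phi=1\}$ and bounded by $\|\varphi\|_\infty$, which converge to $v$ in $L^2H^1\cap H^1H^{-1}\subset C([0,t_1];L^2)$. By \eqref{split} and dominated convergence,
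\[
(\partial_t+\mathcal L)v_n\to G:=(\partial_t+\mathcal L)v\quad\text{in }L^2H^{-1}.
\]
Moreover, $\langle M^{v_n}-M^{v_{n'}}\rangle_{t_1}\to0$ in probability as $n,n'\to\infty$, by the $L^1$ bound in Definition \ref{def}.i. So $M^{v_n}$ converges ucp to a continuous local martingale $M$. Since the law of $X_t$ is absolutely continuous, $v_n(t,X_t)\to v(t,X_t)$ in probability for each $t$. It follows that
\[
V:=v(0,X_0)+I(G)+M
\]
is a continuous modification of $v(t,X_t)$, bounded by $\|\varphi\|_\infty$.

The distribution $G$ vanishes near $\overline{U_j}$, so it is a limit in $L^2H^{-1}$ of test functions that vanish on $U_j$. Thus $I(G)=0$ up to time $\sigma_j$, and $V_{\cdot\wedge\sigma_j}$ is a bounded martingale. For $\mathcal F_{t_0}$-measurable $Z$ with $|Z|\leqslant1$ we get
\[
\big|\E[Z(\varphi(X_{t_1})-u(t_0,X_{t_0}))]\big|\leqslant4\|\varphi\|_\infty\Pb(\sigma_j\leqslant t_1)\to0 .
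\]
Therefore $\E[\varphi(X_{t_1})\mid\mathcal F_{t_0}]=u(t_0,X_{t_0})$, where $u$ does not depend on $X$. This gives the Markov property and, by induction, determines the finite-dimensional distributions.
\end{proof}

The next lemma is the reason why no H\"older condition is needed.

\begin{lemma}\label{polar}
If \eqref{int} holds and $\Cp(K)=0$, then the graph of every energy solution almost surely avoids $K$.
\end{lemma}

\begin{proof}
Take $g_n\geqslant1$ on $K$ with $\|g_n\|_*\to0$. By H\"older's inequality,
\[
\|\mathcal Lg_n\|_{L^2_TH^{-1}}\lesssim\|\nabla g_n\|_{L^2_TL^2}+\|A\|_{L^q_TL^p}\|\nabla g_n\|_{L^s_TL^r}\to0,
\]
and also $\|g_n(0)\|_{L^1}\leqslant\|\partial_tg_n\|_{L^1}\to0$. By Definition \ref{def}.i, each of $g_n(0,X_0)$, $I(\partial_tg_n)$, $I(\mathcal Lg_n)$ and $\langle M^{g_n}\rangle$ tends to zero ucp, and hence so does $M^{g_n}$. By \eqref{mart}, $\Pb(\sup_tg_n(t,X_t)\geqslant1)\to0$.
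\end{proof}

It remains to estimate the capacity. Let $\rho,\tau\leqslant1$. Suppose that $F\subset K$ is covered by boxes $J\times Q$, where $J$ ranges over at most $n$ intervals of the grid $\tau\Z$ and, for each $J$, there are at most $l$ cubes $Q$ of side $\rho$. Mollify the indicator of the union of the tripled boxes, at scale $\tau$ in time and $\rho$ in space. The result has $|\partial_tg|\lesssim1/\tau$ and $|\nabla g|\lesssim1/\rho$. It vanishes outside a set of times of measure $\lesssim n\tau$, and each time section of its support has measure $\lesssim l\rho^d$. On bounded sets the $L^s_TL^r$ norm controls the $L^2_TL^2$ norm, so
\begin{equation}\label{cover}
\Cp(F)\lesssim nl\rho^d+\rho^{-1}(l\rho^d)^{1/r}(n\tau)^{1/s}.
\end{equation}

\begin{lemma}\label{haus}
If $\dim_HK<D_H$, then $\Cp(K)=0$.
\end{lemma}

\begin{proof}
Let $\dim_HK<D<D_H$. For any $k_0$ we can cover $K$ by dyadic cubes of sides $\tau=2^{-k}$, $k\geqslant k_0$, using at most $\tau^{-D}$ cubes of side $\tau$. Fix $k$ and sort the time intervals by the number of these cubes above them, rounded up to a power $l$ of two. This gives $O(k)$ classes. A class with $n\geqslant1$ intervals has $nl\leqslant2\tau^{-D}$ and $n\tau\lesssim1$.

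If $r\leqslant d$, take $\rho=\tau$ and use $(n\tau)^{1/s}\lesssim(n\tau)^{1/(r\vee s)}\leqslant n^{1/r}\tau^{1/(r\vee s)}$. Then the right side of \eqref{cover} is $\lesssim\tau^{d-D}+\tau^{(D_H-D)/r}$.

If $r>d$, enlarge the spatial cubes to side $\rho=\tau^{D_H/d}$ and use $l^{1/r}n^{1/s}\leqslant(nl)^{1/(r\wedge s)}$. Then the right side of \eqref{cover} is $\lesssim\tau^{D_H-D}+\tau^{(D_H-D)/(r\wedge s)}$.

In both cases $\Cp(K)\lesssim\sum_{k\geqslant k_0}k2^{-\delta k}$ for some $\delta>0$, and we let $k_0\to\infty$.
\end{proof}

\begin{lemma}\label{pack}
If $\dim_PK<D_P$, then $\Cp(K)=0$.
\end{lemma}

\begin{proof}
Let $\dim_PK<D<D_P$ and $\delta=(D_P-D)/2$. Then $K$ is a countable union of sets $F$ with $\udim F<D$, and it suffices to treat one of them. For dyadic $\rho$, let $N_\rho(t)$ be the number of half-open dyadic cubes of side $\rho$ that meet $F$ and whose time interval contains $t$. For rational $c\in[0,D]$ and $j\in\mathbb N$, let $E_{c,j}$ be the set of $t\in[0,T]$ such that
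\[
N_\rho(t)\geqslant\rho^{-c}\text{ for all }\rho\leqslant2^{-j},\qquad N_\rho(t)\leqslant\rho^{-c-\delta}\text{ for infinitely many }\rho .
\]
These sets cover the time projection of $F$, because on it $N_\rho\geqslant1$ and $\liminf_{\rho\to0}\frac{\log N_\rho}{\log(1/\rho)}\in[0,D]$.

Fix $c,j$ and put $a=\min\{1,D-c\}$. Since $F$ meets $\lesssim\tau^{-D}$ dyadic cubes of side $\tau$, the set $E_{c,j}$ meets $\lesssim\tau^{-a}$ dyadic intervals of length $\tau$. From $a+c+2\delta\leqslant D_P\leqslant a+(d-m(a))_+$ we get $c+2\delta\leqslant d-m(a)$. Apply \eqref{cover} to
\[
F_\rho=\{(t,x)\in F:\ t\in E_{c,j},\ N_\rho(t)\leqslant\rho^{-c-\delta}\},
\]
with a dyadic $\tau\leqslant\rho$ such that $\tau\simeq\rho^{\kappa(a)}$. Here $n\lesssim\rho^{-m(a)}$ and $l\rho^d\leqslant\rho^{m(a)+\delta}$, so
\[
\Cp(F_\rho)\lesssim\rho^\delta+\rho^{-1+\kappa(a)(\frac ar+\frac{1-a}s)+\frac\delta r}=\rho^\delta+\rho^{\delta/r}.
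\]
This is summable over dyadic $\rho$. Every point of $F\cap(E_{c,j}\times\R^d)$ lies in infinitely many $F_\rho$, so this set has capacity zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.i, ii and of sufficiency in iv]
Part i follows from Lemmas \ref{compact}--\ref{polar}, and part ii from Lemmas \ref{haus} and \ref{pack}. If $L$ is $c$-regular with $d-c\geqslant r$, then $\Leb(B_\varepsilon(L))\lesssim\varepsilon^r$ for $\varepsilon\leqslant1$. Take $h_j\in C_c^\infty(B_{4^{-j}}(L);[0,1])$ with $h_j=1$ on $B_{4^{-j-1}}(L)$ and $|\nabla h_j|\lesssim4^j$. The gradients are bounded in $L^r$ and have disjoint supports. So the average of $h_{n+1},\dots,h_{2n}$ equals $1$ on $L$ and tends to zero in $W^{1,r}$. Multiplying by a fixed function of time, we get $\Cp([0,T]\times L)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}: Counterexamples}\label{secneg}

The drift will cut two cubes into pieces, bring corresponding pieces close together, repeat this on each pair of pieces, and then return everything to its place. Exchanging the pairs at a very fine level changes $A$ very little, but it exchanges the contents of the two original cubes.

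\paragraph{Scales}
Fix a sequence $a_k\in[0,\bar a]$, $k\geqslant1$, such that
\begin{equation}\label{ak}
k^{-1/2}\leqslant a_k\leqslant1-k^{-1/2}\ \text{ for large }k,\qquad\liminf_k\kappa(a_k)>2 .
\end{equation}
Starting from $\rho_0=\tau_0=n_0=1$, define
\begin{gather*}
\rho_k=2^{-k}\rho_{k-1},\qquad\tau_k=2^{-k\kappa(a_k)+\sqrt k}\,\tau_{k-1},\\
R_k=2^{\lfloor km(a_k)\rfloor},\qquad S_k=2^{dk}/R_k\in\mathbb N,\qquad n_k=R_kn_{k-1}.
\end{gather*}
Let $\ell_k$ be the power of two in $[4^k\sqrt{\tau_k},2\cdot4^k\sqrt{\tau_k})$. By \eqref{ak} and $\kappa\geqslant2$, we have $R_k\to\infty$ and, for large $k$,
\begin{equation}\label{fit}
3R_{k+1}\tau_{k+1}\leqslant\tau_k,\qquad\ell_k\leqslant\rho_{k+1}.
\end{equation}
Since $\frac{\kappa(a)}s+(\frac1r-\frac1s)m(a)=1$, we also have
\begin{equation}\label{gain}
\log_2\big(\rho_k\tau_k^{-1/s}n_k^{1/r-1/s}\big)=-\frac1s\sum_{j\leqslant k}\sqrt j+O(k).
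\end{equation}
We use only the levels $k\geqslant k_0$, where $k_0$ is large. In particular, we require \eqref{fit} for $k\geqslant k_0$, as well as $\tau_{k_0}\leqslant T$ and $2^{k_0}\geqslant96d$.

\paragraph{The singularity set}
At level $k_0$ there is one interval, $[0,\tau_{k_0}]$, and one point $z_0\in\R^d$, which we call a \emph{site}. Divide each interval of level $k$ into $R_{k+1}$ equal \emph{rounds}, and place a closed interval of level $k+1$, of length $\tau_{k+1}$, in the middle third of each round. Give each site $z$ of level $k$ exactly $S_{k+1}$ \emph{children} in $B(z,\rho_k)$, at mutual distances at least $20d\rho_{k+1}$. This is possible because $S_k=o(2^{dk})$. The children are the sites of level $k+1$.

For a site $z$ of level $k$, put $W(z)=B(z,8d\rho_k)$, and let $Q^\pm(z)$ be the open axis-parallel cubes of side $\rho_k$ centred at $z\pm4d\rho_ke_1$. If $z'$ is a child of $z$, then $W(z')\subset B(z,2\rho_k)$. The balls $W(z)$ of one level are disjoint. Let $E_k$ be the union of the intervals of level $k$ and $L_k$ the union of the balls of level $k$, and set
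\[
K=\bigcap_kE_k\times L_k .
\]
Level $k$ has $\simeq n_k$ intervals and $\simeq\rho_k^{-d}/n_k$ sites. It has exactly $(\rho_{k_0}/\rho_k)^d$ pairs $(J,z)$ consisting of an interval and a site.

\paragraph{The motion}
Fix a pair $(J,z)$ of level $k$. Cut each of $Q^\pm(z)$ into $R_{k+1}S_{k+1}$ open subcubes of side $\rho_{k+1}$. Call $C\subset Q^+(z)$ and $C-8d\rho_ke_1\subset Q^-(z)$ \emph{partners}. Assign to each couple of partners a round of $J$ and a child $z'$ of $z$, using every combination once. In each round we translate the subcubes as follows.

In the first third of the round, dilate the centres of all subcubes by the factor $4\sqrt d$ about the centre of their cube $Q^\pm(z)$. Their distances from $z$ then lie in $[2d\rho_k,6d\rho_k]$. Next move the $2S_{k+1}$ subcubes assigned to this round, one at a time, so that $C\subset Q^\pm(z)$ arrives at $Q^\pm(z')$. The dilated centres and the target centres have mutual distances at least $4\sqrt d\rho_{k+1}$. So the moving centre can follow a straight segment, with detours along the spheres of radius $\sqrt d\rho_{k+1}$ about the resting centres. Each such path has length $\lesssim\rho_k$. In the middle third nothing moves, and in the last third the motion is reversed.

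We allot time in proportion to length and stop smoothly at the corners. Each subcube $C$ then has a smooth displacement $\gamma_C:J\to\R^d$, which vanishes near the ends of each round and satisfies
\[
|\dot\gamma_C|\lesssim R_{k+1}S_{k+1}\rho_k/\tau_k\lesssim2^{dk}\rho_k/\tau_k .
\]
At each time the cubes $C+\gamma_C(t)$ are disjoint and contained in $W(z)$.

\paragraph{The drift}
Cut each subcube $C$ into \emph{cells} of side $\ell_k$. Let $\chi_k\in C_c^\infty((-\ell_k/2,\ell_k/2)^d;[0,1])$ be equal to $1$ at distance at least $2^{-k}\ell_k$ from the boundary. To a cell of $C$ with centre $x_0$ we associate, for $t\in J$, the antisymmetric field with $(j,i)$ entry
\begin{equation}\label{cell}
\chi_k(y)\,\frac{y_j\dot\gamma_C^i(t)-y_i\dot\gamma_C^j(t)}{d-1},\qquad y=x-x_0-\gamma_C(t).
\end{equation}
Its drift equals $\dot\gamma_C(t)$ when $y$ lies in the interior of $\{\chi_k=1\}$. Let $A_k$ be the sum of these fields over all cells and all pairs of level $k$. It is smooth, supported in $E_k\times L_k$, and zero at times in $E_{k+1}$. The moving cells are disjoint, so $|A_k|\lesssim2^{dk}\ell_k\rho_k/\tau_k$ and
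\begin{equation}\label{norm}
\|A_k\|_{L^q_TL^p}\lesssim2^{(d+2)k}\rho_k\tau_k^{-1/2}(n_k\tau_k)^{1/q}n_k^{-1/p}=2^{(d+2)k}\rho_k\tau_k^{-1/s}n_k^{1/r-1/s}.
\end{equation}
By \eqref{gain} this is summable. Thus $A=\sum_{k\geqslant k_0}A_k$ satisfies \eqref{int}. Outside of $K$ the sum is locally finite, so $A$ is smooth there and \eqref{loc} holds.

\begin{lemma}\label{two}
For this $A$ there are two energy solutions with different laws, with paths in $C^{\frac2{rs}-}$ and with $X_0$ uniformly distributed on $Q^+(z_0)$.
\end{lemma}

\begin{proof}
We define a second field $A_n'$ of level $n$. For each pair $(J,z)$ of that level, translate $Q^+(z)$ and $Q^-(z)$ during $J$ along opposite half circles about $z$ until they have changed places, and use \eqref{cell} on their cells of side $\ell_n$. Then $A_n'$ also obeys \eqref{norm}. Hence, for both $\iota=0$ and $\iota=1$,
\[
A^{n,\iota}=\sum_{k_0\leqslant k<n}A_k+\iota A_n'\to A\quad\text{in }L^q_TL^p .
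\]
Let $X=X^{n,\iota}$ solve the SDE for $A^{n,\iota}$ with the given initial law. Its density is at most $\rho_{k_0}^{-d}$ at all times.

Call a pair $(J,z)$ of level $k\leqslant n$, with $J=[t_0,t_1]$, \emph{bad} if $X_{t_0}\in Q^+(z)\cup Q^-(z)$ and one of the following occurs: $X_{t_0}$ is within $2\cdot2^{-k}\ell_k$ of the boundary of a cell, or $\sqrt2\sup_{t\in J}|B_t-B_{t_0}|\geqslant2^{-k}\ell_k$. By independence of the increments and Doob's inequality, this has probability at most
\[
2(\rho_k/\rho_{k_0})^d\big(4d\,2^{-k}+2d\,4^k\tau_k\ell_k^{-2}\big)\leqslant12d\,2^{-k}(\rho_k/\rho_{k_0})^d .
\]
Summing over all pairs, we see that no pair is bad with probability at least $1-24d\,2^{-k_0}\geqslant3/4$.

We claim that on this event, for every pair $(J,z)$ of level $k\leqslant n$ with $X_{t_0}\in Q^\pm(z)$,
\begin{equation}\label{claim}
X_{t_1}=Y_{t_1}\mp\iota\,8d\rho_ke_1,\qquad\text{where }Y_t=X_{t_0}+\sqrt2(B_t-B_{t_0}).
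\end{equation}
Note that during $J$ the path $Y$ stays in one cell, at distance more than $2^{-k}\ell_k$ from its boundary, and that the fields of levels below $k$ vanish. For $k=n$, pathwise uniqueness shows that $X$ equals $Y$ plus the displacement of that cell, which is \eqref{claim}.

Let $k<n$, assume the claim at level $k+1$, and let $C$ be the subcube containing $X_{t_0}$. Let $z'$ be the child assigned to $C$, and let $J'$ be the interval of level $k+1$ in the round assigned to $C$. For $t\in J\setminus J'$ the drift at $Y_t+\gamma_C(t)$ is $\dot\gamma_C(t)$. Indeed, the fields of higher levels act only in $E_{k+1}\times L_{k+1}$, and during the other intervals of level $k+1$ the cube $C+\gamma_C$ rests outside of $L_{k+1}$. Hence $X=Y+\gamma_C$ until $J'$ begins, and at that time $X\in Q^\pm(z')$. By the induction hypothesis, at the end of $J'$ we have
\[
X=Y+\gamma_C\mp\iota\,8d\rho_{k+1}e_1=(Y\mp\iota\,8d\rho_ke_1)+\gamma_{C'},
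\]
where $C'=C$ if $\iota=0$, and $C'$ is the partner of $C$ if $\iota=1$. From then on $X$ follows $C'$ in the same way, and \eqref{claim} holds because $\gamma_{C'}(t_1)=0$.

Taking $k=k_0$, we obtain
\[
\Pb\big(X^{n,0}_{\tau_{k_0}}\in\overline{Q^+(z_0)}\big)\geqslant\tfrac34,\qquad\Pb\big(X^{n,1}_{\tau_{k_0}}\in\overline{Q^-(z_0)}\big)\geqslant\tfrac34 .
\]
The two sets are closed and disjoint, so the limit points given by Lemma \ref{compact} have different laws.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.iii and of necessity in iv]
By Lemma \ref{two}, every sequence satisfying \eqref{ak} gives a non-removable $K$. By parts i and ii, $\dim_HK\geqslant D_H$ and $\dim_PK\geqslant D_P$, so only upper bounds are needed.

Take $a_k=\min\{a^*,1-k^{-1/2}\}$. Then \eqref{ak} holds, since $a^*>0$ implies $\kappa(a^*)>2$. We have $n_k=\tau_k^{-a^*+o(1)}=\rho_k^{-m(a^*)+o(1)}$, as well as $\tau_{k+1}=\tau_k^{1+o(1)}$ and $\rho_{k+1}=\rho_k^{1+o(1)}$. Hence the two factors of $K$ have upper Minkowski dimensions at most $a^*$ and $d-m(a^*)$, and $\udim K\leqslant D_P$. If $s\leqslant r$, then $D_H=D_P$ and this set serves for both claims in iii.

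If $s>r$, then $\kappa\geqslant r>2$, and we alternate between two kinds of blocks of indices. In the first kind $a_k=\min\{\bar a,k^{-1/2}\}$. We make these blocks so long that, along the sequence of their last indices $k$,
\[
n_k=\rho_k^{-o(1)},\qquad\tau_k=\rho_k^{s+o(1)}.
\]
After such an index $k$ we use $a_j=\min\{\bar a,1-j^{-1/2}\}$ up to the first index $k'$ with $\rho_{k'}\leqslant\tau_k$. Since $m(\bar a)=r\wedge d$, we get $\rho_{k'}=\tau_k^{1+o(1)}$ and $n_{k'}\geqslant(\rho_k/\rho_{k'})^{(r\wedge d)-o(1)}$. So $K\subset E_k\times L_{k'}$ is covered by
\[
\lesssim n_k\,\rho_{k'}^{-d}/n_{k'}\leqslant\tau_k^{-d+(r\wedge d)(1-1/s)-o(1)}=\tau_k^{-D_H-o(1)}
\]
sets of diameter $\lesssim\tau_k$. This gives $\dim_HK\leqslant D_H$.

Finally, let $L$ be $c$-regular with $d-c<r$. It suffices to choose all sites in $L$, because then $K\subset[0,T]\times L$. If $r>d$, take $a_k=\bar a<1$. Then $S_k=1$, and all sites can be the same point of $L$. If $r\leqslant d$, take a constant $a_k=a\in(0,1)$ with $d-m(a)<c$. Then $S_k=o(2^{ck})$. For $z\in L$, regularity shows that a maximal $20d\rho_k$-separated subset of $L\cap B(z,\rho_{k-1})$ has $\gtrsim2^{ck}$ points, which is enough if $k_0$ is large.
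\end{proof}

\section{Proof of Theorem \ref{auto}}\label{secauto}

Here the moving cells are replaced by thin steady tubes. One bundle of tubes carries particles into $L$ and two bundles lead away from it. The two approximations connect the incoming bundle to different outgoing ones. We write $x=(\xi,x_1,\dots,x_{d-1})$.

\paragraph{Coordinates}
If $c>0$, let $\nu=2$ and $\theta=2^{-(d-2)/c}<1/2$, and let $\mathcal C\subset[0,1]$ be the symmetric Cantor set of ratio $\theta$. Let $\Psi_k:[0,1)\to[0,1)$ be the increasing map that sends the $2^k$ dyadic intervals of generation $k$ affinely onto the intervals of the $k$-th stage of $\mathcal C$, all taken half-open. If $c=0$, let $\nu=1$, $\theta=1/4$, $\mathcal C=\{0\}$ and $\Psi_k(y)=\theta^ky$. In both cases $\nu^{d-2}=\theta^{-c}$, the slope of $\Psi_k$ is $(\nu\theta)^k$, and $|\Psi_k-\Psi_{k-1}|\leqslant\theta^{k-1}$. The set $L=\{(0,0)\}\times\mathcal C^{d-2}$ is $c$-regular.

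Fix $\zeta\in C_c^\infty((-2,2);[0,1])$ with $\zeta=1$ on $[-1,1]$, and put $\zeta_k(\xi)=\zeta(\theta^{-k}\xi)$. For a sequence $(F_k)$ write
\[
[F_k]_n=F_0+\sum_{k=1}^n\zeta_k(\xi)(F_k-F_{k-1}).
\]
Given $n$, \emph{layer} $k$ is $\{\theta^k<|\xi|\leqslant\theta^{k-1}\}$ if $1\leqslant k<n$, and $\{|\xi|\leqslant\theta^{n-1}\}$ if $k=n$. On layer $k$ the above expression is a convex combination of $F_{k-1}$ and $F_k$.

Choose non-increasing powers of two $h_k\simeq(k+1)^3\theta^{k\beta}$ with $h_0=1$, and set
\begin{gather*}
G_k=\{y\in\R^{d-1}:\ y_1\in h_k\Z\text{ or }y_i\in\nu^{-k}h_k\Z\text{ for some }i\geqslant2\},\\
O_n=\big((-1,1)\times(0,1)^{d-1}\big)\setminus\bigcup_{k=1}^n\{|\xi|\leqslant\theta^{k-1}\}\times G_k .
\end{gather*}
On the open set $O_n$ define $\Phi_n^\pm(\xi,y)=(\xi,x_1,\dots,x_{d-1})$ by
\[
x_1=[\theta^ky_1]_n\pm\theta^{-1}\xi_+(1-\zeta_n(\xi)),\qquad x_i=[\Psi_k(y_i)]_n\quad(i\geqslant2).
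\]
Each $x_i$ is smooth on $O_n$ and strictly increasing in $y_i$, with positive derivative, and $|\partial_\xi x_i|\lesssim1$. So $\Phi_n^\pm$ is a diffeomorphism onto its image, where we use $(\xi,y)$ as coordinates. Gradients, norms and volumes refer to the variable $x$. The Jacobian $j_n$ is an even function of $\xi$ alone, and on layer $k$
\begin{equation}\label{layer}
j_n\simeq\theta^{k(d-1-c)},\quad|\nabla y_1|\lesssim\theta^{-k},\quad|\nabla y_i|\lesssim(\nu\theta)^{-k}\ (i\geqslant2),\quad\dist(x,L)\lesssim\theta^k .
\end{equation}
In particular, the image of layer $k$ has volume $\lesssim\theta^{k(d-c)}$. On the image of $\Phi_n^\pm$, for large $n$,
\begin{equation}\label{sides}
\pm x_1>0\ \text{ if }\xi\geqslant2\theta^n,\qquad\pm x_1\geqslant\tfrac1{2\theta}-1>0\ \text{ if }\xi\geqslant\tfrac12 .
\end{equation}

\paragraph{The drift}
We identify a vector field $v$ with the $(d-1)$-form obtained by inserting $v$ into the volume form. We identify antisymmetric matrices linearly with $(d-2)$-forms, in such a way that $A\mapsto\mathbf b(A)$ becomes the exterior derivative. Then $\dd y_1\wedge\dots\wedge\dd y_{d-1}$ is the vector field $v$ with
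\[
v\cdot\nabla y_i=0\ \text{ for all }i,\qquad v\cdot\nabla\xi=1/j_n .
\]
Let $U_k=y_1\bmod h_k$ and $V_k=y_2\bmod\nu^{-k}h_k$, and put
\[
\pi_n=U_0\,\dd y_2+\sum_{k=1}^n(U_k-U_{k-1})\,\dd(\zeta_kV_k),\qquad\omega_n=\pi_n\wedge\dd y_3\wedge\dots\wedge\dd y_{d-1},
\]
with $\omega_n=\pi_n$ if $d=3$. On $O_n$ the function $U_k-U_{k-1}$ is locally constant near $\supp\zeta_k$. Hence $\dd\pi_n=\dd y_1\wedge\dd y_2$ and $\dd\omega_n=v$. Moreover,
\[
\pi_n=[U_k]_n\,\dd y_2+\sum_{k=1}^n(U_k-U_{k-1})V_k\,\dd\zeta_k,
\]
so \eqref{layer} gives, on layer $k$,
\begin{equation}\label{size}
|\omega_n|\lesssim h_k(\nu\theta)^{-k(d-2)}=h_k\theta^{-2k\beta}\simeq k^3\theta^{-k\beta}.
\end{equation}

Next we cut off near the walls of the tubes. Let $\varepsilon\in(0,1)$ and $\varepsilon_k=\varepsilon k^{-2}$. Choose smooth $\psi_k:\R^{d-1}\to[0,1]$, equal to $1$ on $G_k$, whose support meets $[0,1]^{d-1}$ in a set of measure $\lesssim\varepsilon_k$, and with
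\[
|\partial_1\psi_k|\lesssim(\varepsilon_kh_k)^{-1},\qquad|\partial_i\psi_k|\lesssim\nu^k(\varepsilon_kh_k)^{-1}\quad(i\geqslant2).
\]
Set $g_n=\sum_{k=1}^n\zeta_{k-1}(\xi)\psi_k(y)$. The $k$-th summand lives on the layers $l\geqslant k-1$. On layer $l$ its gradient is $\lesssim(\varepsilon_kh_k\theta^l)^{-1}$ and is supported in a set of volume $\lesssim\varepsilon_k\theta^{l(d-c)}$. The squared $L^2$ norm of this gradient is therefore $\lesssim\theta^{2k\beta}/(\varepsilon_kh_k^2)\lesssim\varepsilon^{-1}k^{-4}$. Summing over $k$ we get, uniformly in $n$,
\begin{equation}\label{gn}
\|\nabla g_n\|_{L^2}\lesssim\varepsilon^{-1/2},\qquad\|v\cdot\nabla g_n\|_{L^1}=\int_{O_n}|\partial_\xi g_n|\,\dd\xi\,\dd y\lesssim\varepsilon .
\end{equation}

Let $\vartheta:\R\to[0,1]$ be smooth, with $\vartheta=1$ on $(-\infty,\frac12]$ and $\vartheta=0$ on $[\frac34,\infty)$. Let $\chi\in C_c^\infty(-1,1)$ be equal to $1$ on $[-0.9,0.9]$. For $\lambda>0$, the form $\lambda\chi(\xi)\vartheta(g_n)\omega_n$ has compact support in $O_n$. Through $\Phi_n^\pm$ it defines a field $H_n^\pm\in C_c^\infty(\R^d)$, whose drift is $\lambda v$ where $|\xi|<0.9$ and $g_n<\frac12$.

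For $n'\geqslant n$ we have $H_{n'}^\pm=H_n^\pm$ on $\{|\xi|\geqslant2\theta^n\}$. Let $H^\pm$ be the limit, extended by zero to $\{\xi=0\}$. Since $H^+=H^-$ on $\{\xi<0\}$, we may define
\[
A=H^++1_{\xi>0}H^-=H^-+1_{\xi>0}H^+,\qquad A^{n,\pm}=H_n^\pm+1_{\xi>0}(1-\zeta_{n-1})H^\mp\in C_c^\infty(\R^d).
\]
By \eqref{layer}, $\dist(x,L)\simeq|\xi|$ on the support of $A$. So $A$ is smooth outside of $L$, and \eqref{size} gives the pointwise bound in the theorem. The condition $d-c<2p/(p-2)$ is equivalent to $p\beta<d-c$, and it implies $\sum_kk^{3p}\theta^{k(d-c-p\beta)}<\infty$. For such $p$ we conclude that $A\in L^p$ and $A^{n,\pm}\to A$ in $L^p$.

\paragraph{The two solutions}
Let $\sigma_n(\xi)=\int_0^\xi j_n$, so that $v\cdot\nabla\sigma_n=1$. These functions converge uniformly to an odd, strictly increasing function $\sigma$. Take $\phi\in C_c^\infty((\sigma(-0.8),\sigma(-0.5));[0,1])$ with $\phi=1$ near $[\sigma(-0.7),\sigma(-0.6)]$. Let $\mu$ be the image under $\Phi_n^\pm$ of the uniform law on $[-0.7,-0.6]\times(0,1)^{d-1}$. It has a bounded density, and for large $n$ it does not depend on $n$, $\varepsilon$, $\lambda$ or the sign.

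Let $X=X^{n,\pm}$ solve the SDE for $A^{n,\pm}$ with initial law $\mu$. Put $t_1=(\sigma(0.5)+\sigma(0.8))/\lambda$ and
\[
f(t,x)=\phi(\sigma_n(\xi)-\lambda t)\,\vartheta(2g_n),\qquad t\in[0,t_1],
\]
extended by zero outside the image of $\Phi_n^\pm$. For large $n$, the function $f$ is smooth and supported in $\{|\xi|\leqslant0.8,\ g_n\leqslant\frac38\}$, and $f(t_1,\cdot)$ is supported in $\{\xi\geqslant\frac12\}$. By \eqref{sides}, the second summand of $A^{n,\pm}$ vanishes on the image of $\Phi_n^\pm$. So the drift equals $\lambda v$ on the support of $f$, and
\[
\big|(\partial_t+\mathbf b(A^{n,\pm})\cdot\nabla)f\big|\lesssim\lambda|v\cdot\nabla g_n| .
\]
Also $\E f(0,X_0)\geqslant\mu(g_n=0)\geqslant1-C\varepsilon$. We apply It\^o's formula, using the density bound for the first-order terms and \eqref{ito} for $\Delta f$. With \eqref{gn} we obtain
\[
\E f(t_1,X_{t_1})\geqslant1-C\varepsilon-Ct_1\lambda\varepsilon-C(t_1/\varepsilon)^{1/2}\geqslant1-C'\varepsilon-C'(\lambda\varepsilon)^{-1/2},
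\]
where the constants do not depend on $n$, $\varepsilon$ or $\lambda$ as long as $t_1\leqslant T$.

Choose first $\varepsilon$ small and then $\lambda$ large, so that $t_1\leqslant T$ and the right side is at least $3/4$. By \eqref{sides}, $X^{n,\pm}_{t_1}$ lies in the closed half-space $\{\pm x_1\geqslant\frac1{2\theta}-1\}$ with probability at least $3/4$. The two half-spaces are disjoint, so Lemma \ref{compact} yields two energy solutions for $A$ with initial law $\mu$ and different laws.\qed

\end{document}
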